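\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gm}{\mathcal{G}_{\max}}

\begin{document}

\title{Non-destructive detection of optically thick condensates
beyond the single-pass shot noise limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a cavity-free detector for the column density of a
Bose-Einstein condensate and show that it is optimal. Two coherent
pulses cross the cloud once each, in opposite directions. The atomic
spins record their shot noise, which is then read out and subtracted.
With ideal photodetectors and fixed spontaneous emission, the squared
signal to noise ratio can exceed that of interferometry by a factor
$1+d/16$, where $d$ is the resonant optical depth. Interferometry was
previously thought to set the limit for all single-pass techniques with
classical light. Within the one-dimensional model of propagation, we
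prove that for detector efficiency $\eta$ the exact limit on this factor
is $(16\eta+d)/[16+4(1-\eta)d]$, for any level scheme, pulse sequence and
feedback. Spin-$1/2$ atoms approach the limit at large $d$ while
scattering a vanishing number of photons each. Beams that all travel in
one direction cannot improve on an ideal interferometer.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how well the column density $\tilde n$ of a cold
atomic cloud can be measured by coherent light that crosses it only once
and causes a fixed amount of spontaneous emission. Such measurements are
needed to monitor a Bose-Einstein condensate (BEC) in real time and to
apply feedback to it.

Lye, Hope and Close \cite{Lye} compared detectors at equal scattering
rate $\Gamma$ per atom. Their smallest measurable change in column
density can be written
\begin{equation}
\delta\tilde n(\min)=\sqrt{\frac{4B}{\G\,\Gamma A\sigma_0}},
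\label{eq:nmin}
\end{equation}
where $B$ is the bandwidth, $A$ the beam area and
$\sigma_0=3\lambda^2/2\pi$. We call $\G$ the gain. They found $\G=\eta$
for single-pass interferometry with detector efficiency $\eta$, nothing
better for absorption, and $\G=4\eta\mathcal F$ for a cavity of finesse
$\mathcal F$.

Hope and Close then bounded the phase shift of a beam by the excited
state population, first for three-level atoms and then for any level
scheme \cite{HC1,HC2}. They concluded that no single-pass phase
measurement with classical light can improve on the two-level atom.
Better sensitivity at fixed damage has since been sought with cavities
\cite{Horak,Zhang}, repeated passes \cite{Juffmann,Koppell,Wildfeuer} and
non-classical light.

We find that this conclusion fails for optically thick clouds. In terms
of the resonant optical depth $d=\tilde n\sigma_0$, the best possible
gain is
\begin{equation}
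\Gm(\eta,d)=\frac{16\eta+d}{16+4(1-\eta)d}.
\label{eq:main}
\end{equation}
This reduces to $\eta$ for a thin cloud. For ideal detectors it equals
$1+d/16$, which grows without bound. Section~\ref{sec:det} constructs a
detector that approaches Eq.~(\ref{eq:main}), and Sec.~\ref{sec:bound}
proves that none can exceed it.

A thought experiment shows where the gain comes from. Suppose each atom
adds a small signal to one quadrature of a beam, and also has its spin
rotated by that quadrature. The photodetector sees the input noise plus
the signal of all $N$ atoms. The average atom sees the same noise plus
only half the signal. Comparing the spins with the photocurrent
therefore removes the noise and leaves a signal. With a single beam,
each spin would be rotated according to its place in the cloud, and a
collective readout would fail. A second beam from the opposite side makes
the rotation uniform. No beam violates the phase shift bound of
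Ref.~\cite{HC2}. What changes is that the noise in different pulses is
correlated.

The components of this detector are familiar. Faraday probing gives a
quantum non-demolition measurement of a collective spin
\cite{Kuzmich,Hammerer}, and with feedback it stores optical quadratures
in that spin \cite{Julsgaard}. Double-pass arrangements erase unwanted
atom-light correlations \cite{Takeuchi}. The closest experiment is that
of Sewell {\it et al.} \cite{Sewell}, who combined vector and tensor
light shifts to measure spin alignment better than the tensor coupling
alone allows. Our bound uses the overlap equation for open systems
\cite{Molmer} and the freedom to modify unobserved environments
\cite{Escher}. To our knowledge the counter-propagating subtraction
scheme and the limit (\ref{eq:main}) are new.

\section{Single-pass detection of a thick cloud}
\label{sec:model}

\subsection{Propagation}

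Consider $N=\tilde nA$ uniformly illuminated atoms, and define
\begin{equation}
\kappa=\frac{\sigma_0}{4A},\qquad d=4\kappa N .
\end{equation}
Each atom has finitely many levels, a Hamiltonian $H(t)$, and emission
operators $L_\mu(t)$, with scattering rates
$\langle L_\mu^\dagger L_\mu\rangle$. The channel $\mu$ specifies a
polarization, a frequency and a direction, right or left. A fraction
$\kappa$ of the emission in each channel joins a beam. It acts on the
atoms downstream and is then detected with efficiency $\eta$. The rest
enters undetected side modes, which are independent for each atom.

This is the cascaded form \cite{Cascade} of the paraxial Maxwell-Bloch
equations \cite{Hammerer}, without linearization. It neglects
backscattering, reabsorption of side-scattered light, atomic motion and
the transit time of the light.

A coherent input is equivalent to a vacuum input and a driving term in
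$H$, so we take the inputs to be vacuum. The atoms start in identical,
uncorrelated states. The operators $H$ and $L_\mu$ are common to all
atoms but otherwise arbitrary, and may depend on earlier measurement
results. Any measurement of the detected light is allowed.

\subsection{Sensitivity and the non-destructive criterion}

Let a function of the measurement record have mean $m_N$ and standard
deviation $s_N$. Its resolution is the average noise divided by the
slope,
\begin{equation}
\delta N=\frac{s_N+s_{N+2}}{|m_{N+2}-m_N|}.
\label{eq:dN}
\end{equation}
Let $p_+$ be the largest mean number of photons that any atom scatters
in the right-going channels, and define $p_-$ likewise for the left-going
ones. We evaluate both for the larger cloud and fix $p=p_++p_-$. When all
atoms scatter equally, $p$ is simply the number of photons scattered per
atom. Section~\ref{sec:total} treats a cap on total absorption instead.

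The gain is
\begin{equation}
\G=\frac{1}{4\kappa p\,\delta N^2}.
\label{eq:G}
\end{equation}
If the measurement is repeated at intervals $T$, then $\Gamma=p/T$ and
$B=1/2T$. A sinusoidal change of $\tilde n$ has unit signal to noise
ratio at amplitude $\sqrt2\,\delta N/A$, which reproduces
Eq.~(\ref{eq:nmin}).

As in Refs.~\cite{Lye,HC2}, we treat the column density as continuous.
Gains therefore refer to the macroscopic limit: $N\to\infty$ and
$\kappa\to0$ at fixed $d$, with
$\hat p=\sum_\mu\int\|L_\mu\|^2dt$ bounded. This limit is always taken
first.

\section{Spin-assisted dispersive detection}
\label{sec:det}

\subsection{The interaction}

Give the ground state a spin $J$. We use pulses with a single constant
emission operator
\begin{equation}
L=\ell_1-i\ell_2S,
\label{eq:L}
\end{equation}
where $\ell_1,\ell_2$ are real and $S$ is a spin component. In this
section $L$ is scaled so that $\langle L^\dagger L\rangle$ is the number
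of photons scattered during the pulse.

The following level scheme gives Eq.~(\ref{eq:L}). Each eigenstate
$|m\rangle$ of $S$ has two excited states $|h_m\rangle$ and
$|v_m\rangle$, reached by horizontal and vertical polarization, which
decay back to it at rate $\gamma$. With a horizontally polarized laser
and a static coupling between the excited states,
\begin{equation}
H=\sum_m\left(\tfrac{\Omega}{2}|h_m\rangle\langle m|
+\Delta_m|h_m\rangle\langle v_m|\right)+\mathrm{h.c.}
\end{equation}
For $|\Delta_m|\gg\Omega,\gamma,d\gamma$ the laser is undepleted, and the
atom follows the zero-energy state
$|m\rangle-(\Omega/2\Delta_m)|v_m\rangle$. It emits vertically polarized
light with amplitude $-\sqrt\gamma\,\Omega/2\Delta_m$. We choose
$1/\Delta_m\propto\ell_1-i\ell_2m$. For $J=1/2$ this means
$\Delta_m\propto\ell_1+i\ell_2m$, a Stark splitting plus a Zeeman-like
splitting whose sign is set by the spin. A polarimeter measures either
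quadrature of the vertical mode.

Let $b$ be the temporal mode of the pulse, with quadratures
$X=b+b^\dagger$ and $P=i(b^\dagger-b)$ of unit vacuum variance. Since $L$
commutes with $L^\dagger$, the passage through one atom is exactly
\begin{equation}
e^{\sqrt\kappa(b^\dagger L-L^\dagger b)}
=e^{-i\sqrt\kappa\,\ell_1P}\,
e^{-i\sqrt\kappa\,\ell_2S(X+\sqrt\kappa\,\ell_1)}.
\label{eq:U}
\end{equation}
The atom adds $2\sqrt\kappa\,\ell_1$ to $X$ and
$-2\sqrt\kappa\,\ell_2S$ to $P$. Its spin turns about the axis of $S$
through $\sqrt\kappa\,\ell_2(X+\sqrt\kappa\,\ell_1)$. The side mode acts
in the same way, with $\kappa$ replaced by $1-\kappa$ and a fresh vacuum
input.

The spins start fully polarized along $x$. One cycle has four steps.
\begin{enumerate}
\item Measure $\sum_jS_y^j$ using a pulse with $L=-irS_y$ and detecting
$P$.
\item Send a right-going and then a left-going probe pulse, each with
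$L=(c-iuS_z)/\sqrt2$, and detect $X$.
\item Rotate all spins about $z$ by an angle set by the probe record.
\item Repeat step 1.
\end{enumerate}

\subsection{Recording the shot noise}

Let $X_\pm$ be the input quadratures of the two probes, and let
$W=(X_++X_-)/\sqrt2$ have variance $V$. Coherent light has $V=1$. We keep
$V$ general so as to cover squeezed probes as well. The corresponding
combination of the detected outputs is
\begin{equation}
Y=2\sqrt\kappa\,cN+W+W_d,
\label{eq:Y}
\end{equation}
where the independent detection noise $W_d$ has variance
$V_d=(1-\eta)/\eta$. We write $V_\pm=V\pm V_d$.

By Eq.~(\ref{eq:U}), the right-going beam turns spin $j$ through
\[
u\sqrt{\kappa/2}\,X_++\tfrac12\kappa uc\,(2j-1).
\]
The left-going beam does the same with $X_+\to X_-$ and $j\to N+1-j$. The
dependence on $j$ cancels in the sum. Including the side modes, the total
angle is
\begin{equation}
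\sqrt\kappa\,uW+\kappa ucN+(1-\kappa)uc+\sqrt{1-\kappa}\,u\xi_j,
\end{equation}
where the $\xi_j$ are independent unit Gaussians. All these quadratures
commute, so they can be treated as classical variables.

In step 3 we subtract the angle $\sqrt\kappa\,uY/2+(1-\kappa)uc$, which
requires no knowledge of $N$. What remains is
\begin{equation}
\theta_j=\tfrac12\sqrt\kappa\,u\,(W-W_d)+\sqrt{1-\kappa}\,u\xi_j .
\label{eq:theta}
\end{equation}
The spins now hold a record of the noise alone. Put $v=u^2$. For
$j\ne k$ the angles have covariance $\chi=\kappa vV_+/4$, and each has
variance $w=(1-\kappa)v+\chi$.

\subsection{Reading out the spins}

Step 1 conserves $S_y^j$. It turns the spins about $y$ through centered
Gaussian angles with variance $r^2$ and mutual covariance $\kappa r^2$.
The resulting $x$ components, $S_x'^j$, satisfy
\begin{align}
\langle S_x'^j\rangle&=s=Je^{-r^2/2},\nonumber\\
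\langle S_x'^jS_x'^k\rangle&=s^2\cosh\kappa r^2\qquad(j\ne k).
\end{align}
After a common rescaling, the records of steps 1 and 4 are
\begin{align}
R_1&=N^{-1/2}\sum_jS_y^j+n_1,\nonumber\\
R_2&=N^{-1/2}\sum_j(S_y^j\cos\theta_j+S_x'^j\sin\theta_j)+n_2 .
\end{align}
The noises $n_1,n_2$ each have variance $1/(\eta dr^2)$. The initial
components $S_y^j$ are independent, with zero mean and variance $J/2$.

We form $Z=e^{v/2}R_2-R_1$, which has zero mean for every $N$. Write
$Z=Z_e+Z_o$, where $Z_o$ contains the sine terms. Reversing the signs of
$W$, $W_d$ and all $\xi_j$ preserves their distribution and leaves $Z_e$
unchanged. It reverses $Z_o$ and the noise in $Y$. Hence $Z_e$ is
uncorrelated with both.

The Gaussian averages we need are
\begin{align}
\langle\cos\theta_j\rangle&=e^{-w/2},\nonumber\\
\langle\sin^2\theta_j\rangle&=\tfrac12(1-e^{-2w}),\nonumber\\
\langle\sin\theta_j\sin\theta_k\rangle&=e^{-w}\sinh\chi
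\qquad(j\ne k),\nonumber\\
\langle(W+W_d)\sin\theta_j\rangle&=\tfrac12\sqrt\kappa\,uV_-e^{-w/2}.
\end{align}
In the macroscopic limit $w\to v$ and $N\chi\to vdV_+/16$. With
$q=su\sqrt d/4$, this gives
\begin{align}
\langle Z_e^2\rangle&=\frac J2(\cosh v-1)+\frac{1+e^v}{\eta dr^2},
\nonumber\\
\langle Z_o^2\rangle&=\langle S_x'^2\rangle\sinh v+q^2V_+,\nonumber\\
\mathrm{Cov}(Z,Y)&=qV_- .
\end{align}
Thus $\mathrm{Var}\,Z=q^2(V_++16/\epsilon d)$, where
\begin{equation}
\epsilon=\frac{s^2v}{\langle S_x'^2\rangle\sinh v
+\frac J2(\cosh v-1)+\frac{1+e^v}{\eta dr^2}}
\label{eq:eps}
\end{equation}
measures the quality of the spin readout.

The estimator $(Y-aZ)/(2\sqrt\kappa\,c)$ is unbiased for every $N$ and
every constant $a$. Its variance is least at
$a=\mathrm{Cov}(Z,Y)/\mathrm{Var}\,Z$, where
\begin{equation}
4\kappa c^2\,\delta N^2=V_+-\frac{V_-^2}{V_++16/\epsilon d}.
\label{eq:var}
\end{equation}
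The first term is the noise of ordinary polarimetry, and the second is
the part removed by the spins. Since $V_+^2-V_-^2=4VV_d$, the gain is
\begin{equation}
\G=\frac{c^2}{p}\;\frac{16+V_+\epsilon d}{16V_++4VV_d\,\epsilon d}.
\label{eq:Gsq}
\end{equation}
For coherent light this becomes
\begin{equation}
\G=\frac{c^2}{p}\,\Gm(\eta,\epsilon d).
\label{eq:Gdet}
\end{equation}

\subsection{Optimizing at fixed scattering}

The scattering from all four pulses must be counted, and it is the same
for every atom. For $J=1/2$,
\begin{align}
p&=c^2+\frac v4+\frac{r^2}2,\nonumber\\
\frac1\epsilon&=e^{r^2}\left[\frac{e^v-1}{v}
+\frac{4(1+e^v)}{\eta d\,r^2v}\right].
\label{eq:half}
\end{align}
Take $v=4xp$, $r^2=2xp$ and $c^2=(1-2x)p$, with
$x=(\eta p^2d)^{-1/3}$ small and $p\le1$. The second term in the bracket
is then $x(1+e^v)/2$, so $\epsilon=1-O(x)$. Equation~(\ref{eq:main})
gives $\Gm(\eta,\epsilon d)\ge\epsilon\,\Gm(\eta,d)$ for $\epsilon\le1$,
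and therefore
\begin{equation}
\G\ge\left[1-O\!\left((\eta p^2d)^{-1/3}\right)\right]\Gm(\eta,d).
\label{eq:approach}
\end{equation}
Spin-$1/2$ atoms thus approach $\Gm$ whenever $\eta p^2d\to\infty$. This
is compatible with $p\to0$.

A large gain survives at still smaller $p$. Taking $x=1/4$ and $\eta=1$,
Eq.~(\ref{eq:half}) gives
\begin{equation}
\G\simeq\frac12+\frac{d^2p^2}{512}\qquad(p\ll d^{-1/2}),
\label{eq:small}
\end{equation}
which diverges as $dp\to\infty$. At a fixed value of
$\kappa\,\delta N^2$, the required $p$ falls as $d^{-2/3}$. In
interferometry it does not fall at all.

Atoms that do not scatter are restored at the end of the cycle. For
$J=1/2$, $L^\dagger L$ is a multiple of the identity, so the absence of a
side photon does not disturb the spin. Such an atom undergoes only the
known rotation $-(1-\kappa)uc$, which can be undone, and random rotations
of order $\sqrt\kappa$.

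Finally, larger spins reach Eq.~(\ref{eq:main}) at every fixed $d$ and
$\eta>0$. Take $v=r^2=J^{-1/2}$ and $c=J$, and let $J\to\infty$. Since
$\langle S_x'^2\rangle\le J^2$, Eq.~(\ref{eq:eps}) gives
$\liminf\epsilon\ge1$. Also $p\le c^2+(v+2r^2)J^2=J^2+3J^{3/2}$, so
$c^2/p\to1$. This sequence has large $p$, and its purpose is only to show
that the bound below is sharp.

\section{Quantum analysis of general single-pass detection}
\label{sec:bound}

We now return to arbitrary $H(t)$ and $L_\mu(t)$ with coherent inputs.
Apart from $H$, every expression below is summed over channels, and we
omit $\mu$. We write $|O|^2=O^\dagger O$.

\subsection{Removing two atoms}

Number the atoms along the direction of the channel. The detected, lost
and side modes have jump operators
\begin{gather}
C_{\rm det}=\sqrt{\eta\kappa}\sum_jL_j,\qquad
C_{\rm lost}=\sqrt{(1-\eta)\kappa}\sum_jL_j,\nonumber\\
C_j=\sqrt{1-\kappa}\,L_j .
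\end{gather}
The joint state of atoms and fields obeys
$d|\Psi\rangle=(K\,dt+\sum_\alpha C_\alpha\,dB_\alpha^\dagger)|\Psi\rangle$,
with \cite{Cascade}
\begin{equation}
K=-i\sum_jH_j-\tfrac12\sum_j|L_j|^2-\kappa\sum_{k<j}L_j^\dagger L_k .
\end{equation}
For a second evolution $(\tilde K,\tilde C_\alpha)$ on the same space,
the rule $dB_\alpha dB_\beta^\dagger=\delta_{\alpha\beta}\,dt$ gives
\cite{Molmer}
\begin{equation}
\frac{d}{dt}\langle\tilde\Psi|\Psi\rangle
=\langle\tilde\Psi|\tilde K^\dagger+K
+\sum_\alpha\tilde C_\alpha^\dagger C_\alpha|\Psi\rangle .
\label{eq:overlap}
\end{equation}
Mixed initial states are purified with idle ancillas. Measurement and
feedback are included by storing the results in a register that controls
$H$ and $L$. Writing to the register is the same unitary operation in
both evolutions, so it does not change the overlap.

Take a cloud of $N+2$ atoms. Call two of them guests and the other $N$
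hosts; from here on $j$ labels hosts. Let $D$ be $\sqrt\kappa$ times the
sum of the guests' emission operators. Let $D_j$ be the part of $D$ due
to guests downstream of host $j$. Then
\begin{align}
C_\alpha&=C_\alpha^h+e_\alpha,\nonumber\\
K&=K^h+K^g-\sqrt\kappa\sum_j\left[D_j^\dagger L_j
+L_j^\dagger(D-D_j)\right].
\end{align}
Here $(K^h,C^h_\alpha)$ describes the hosts alone and $(K^g,e_\alpha)$ the
guests alone. In particular $e_{\rm det}=\sqrt\eta\,D$,
$e_{\rm lost}=\sqrt{1-\eta}\,D$, $e_j=0$, and
$K^g+K^{g\dagger}=-\sum_\alpha|e_\alpha|^2$.

For the second evolution, we take the guests out of the beam and place
them downstream in the undetected modes:
\begin{align}
\tilde C_\alpha&=C_\alpha^h+f_\alpha,\nonumber\\
\tilde K&=K^h-i\tilde H-\tfrac12\sum_\alpha|f_\alpha|^2
-\sum_\alpha f_\alpha^\dagger C_\alpha^h .
\end{align}
The operators $f_\alpha$ and $\tilde H$ act only on the guests, and
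$f_{\rm det}=0$. The guests now influence neither the hosts nor the
detected light. Whatever $f_\alpha$ and $\tilde H$ we choose, the record
is therefore exactly that of a cloud of $N$ atoms.

We set $f_\alpha=e_\alpha$ in the guests' own side modes. For any guest
operator $F$, we also set
\begin{equation}
f_{\rm lost}=F,\qquad
f_j=\sqrt{\frac{\kappa}{1-\kappa}}\left(D_j-\sqrt{1-\eta}\,F\right).
\label{eq:f}
\end{equation}
The operator in Eq.~(\ref{eq:overlap}) has three kinds of term. Those
involving only hosts cancel by unitarity. The mixed terms are
\begin{equation}
\Big(\sqrt\kappa\sum_jL_j^\dagger D_j
-\sum_\alpha C_\alpha^{h\dagger}f_\alpha\Big)-\mathrm{h.c.},
\end{equation}
and these vanish by Eq.~(\ref{eq:f}). The terms involving only guests are
\[
i\tilde H+K^g-\tfrac12\sum_\alpha|f_\alpha|^2
+\sum_\alpha f_\alpha^\dagger e_\alpha .
\]
We choose $\tilde H$ to cancel their anti-Hermitian part. The remainder
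is $-M/2$, where $M=\sum_\alpha|e_\alpha-f_\alpha|^2$, that is,
\begin{align}
M={}&\eta|D|^2+\left|\sqrt{1-\eta}\,D-F\right|^2\nonumber\\
&+\frac{\kappa}{1-\kappa}\sum_j\left|D_j-\sqrt{1-\eta}\,F\right|^2 .
\label{eq:M}
\end{align}

Start both evolutions in the same state, and let
$\zeta=\sup_t\|\Psi-\tilde\Psi\|$. With
$\langle M\rangle=\langle\Psi|M|\Psi\rangle$,
\begin{align}
\frac d{dt}\|\Psi-\tilde\Psi\|^2
&=\mathrm{Re}\,\langle\tilde\Psi|M|\Psi\rangle\nonumber\\
&\le\langle M\rangle+\zeta\sqrt{\|M\|\langle M\rangle}.
\end{align}
Define $Q=\int\langle M\rangle dt$ and $\hat Q=\int\|M\|dt$. Integration
and the Cauchy-Schwarz inequality give
$\zeta^2\le Q+\zeta(Q\hat Q)^{1/2}$, so
\begin{equation}
\zeta\le\sqrt Q\,\Big(1+\sqrt{\hat Q}\Big).
\label{eq:zeta}
\end{equation}

For any function $O$ of the record,
\[
m_{N+2}-m_N=\mathrm{Re}\,
\langle\Psi-\tilde\Psi|(O-m_N)|\Psi+\tilde\Psi\rangle .
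\]
The magnitude of the right side is at most
$\zeta(s_N+s_{N+2}+|m_{N+2}-m_N|)$. Equation~(\ref{eq:dN}) then gives
\begin{equation}
\delta N\ge1/\zeta-1 .
\label{eq:dNbound}
\end{equation}

Equations~(\ref{eq:zeta}) and (\ref{eq:dNbound}) hold at finite $N$. Put
$g=N\kappa/(1-\kappa)$, which tends to $d/4$. Each choice of guests below
has $\hat Q\le(4+2g)\kappa\hat p$, and this vanishes in the macroscopic
limit. In that limit,
\begin{equation}
\G\le\limsup\frac{Q}{4\kappa p}.
\label{eq:GQ}
\end{equation}

\subsection{Beams in both directions}

Choose the two end atoms as guests. In each channel one is at the
entrance and the other at the exit. Thus $D=D_{\rm in}+D_{\rm out}$, and
$D_j=D_{\rm out}$ for every host. Take
\begin{gather}
F=\sqrt{1-\eta}\,(D+hE),\qquad h=\frac1{1-\eta+1/g},\nonumber\\
E=\eta D_{\rm out}-(1-\eta)D_{\rm in}.
\end{gather}
Then $D_j-\sqrt{1-\eta}\,F=hE/g$, and Eq.~(\ref{eq:M}) reduces to
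\begin{equation}
M=\eta|D|^2+h|E|^2 .
\end{equation}
The cross term $D_{\rm in}^\dagger D_{\rm out}+\mathrm{h.c.}$ has
coefficient $\eta[1-h(1-\eta)]\ge0$. Bounding that term by
$|D_{\rm in}|^2+|D_{\rm out}|^2$ gives
\begin{equation}
M\le a_1|D_{\rm in}|^2+a_2|D_{\rm out}|^2,
\end{equation}
with $a_1,a_2\ge0$ and
\begin{equation}
a_1+a_2=4\eta+h(2\eta-1)^2=4\,\Gm(\eta,4g).
\end{equation}
Summed over right-going channels, the time integrals of
$\langle|D_{\rm in}|^2\rangle$ and $\langle|D_{\rm out}|^2\rangle$ are
each at most $\kappa p_+$. For left-going channels they are at most
$\kappa p_-$. Hence $Q\le4\kappa p\,\Gm(\eta,4g)$, and
Eq.~(\ref{eq:GQ}) yields
\begin{equation}
\G\le\Gm(\eta,d).
\end{equation}
Together with Sec.~\ref{sec:det}, this shows that Eq.~(\ref{eq:main}) is
the exact supremum of the gain for every $d$ and every $\eta>0$.

\subsection{Co-propagating beams}

If all channels run in one direction, choose the first two atoms as
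guests and set $F=0$. Every $D_j$ vanishes, so $M=|D|^2$ and
$Q\le4\kappa p$. Therefore
\begin{equation}
\G\le1
\end{equation}
at every optical depth. For co-propagating beams and ideal detectors, the
limit of Refs.~\cite{HC1,HC2} thus survives saturation, collective
emission and feedback. With controls common to all atoms, both directions
are needed to exceed it.

\subsection{Fixed total absorption}
\label{sec:total}

One may instead fix only the mean number $\bar p$ of photons scattered
per atom, and use $\bar p$ in Eq.~(\ref{eq:G}). Pair the $k$th atom from
the left with the $k$th from the right. Choose as guests the pair that
scatters least. Together they scatter at most $2\bar p\,(N+2)/(N+1)$
photons.

In either direction, $k-1\le N/2$ hosts lie upstream of both guests and
$N-2(k-1)$ lie between them. Let $D_{\rm in}$ and $D_{\rm out}$ now refer
to the upstream and downstream guest. With $F=0$ and
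$|D|^2\le2|D_{\rm in}|^2+2|D_{\rm out}|^2$, Eq.~(\ref{eq:M}) gives
\[
M\le(2+g)\left(|D_{\rm in}|^2+|D_{\rm out}|^2\right).
\]
It follows that
\begin{equation}
\G\le1+d/8 .
\end{equation}
Our detector has $\bar p=p$. For $\eta=1$ it is therefore within a factor
of two of optimal under this weaker criterion also.

\section{Comparison of detectors and practical limitations}

\subsection{Sensitivity at equal scattering}

\begin{table}[t]
\caption{\label{tab:comp}Best gain in Eq.~(\ref{eq:nmin}) for each
technique. The probe quadrature has variance $V$, with
$V_d=(1-\eta)/\eta$ and $V_+=V+V_d$.}
\begin{ruledtabular}
\begin{tabular}{lc}
Technique & $\G$\\ \hline
Interferometry \cite{Lye} & $\eta$\\
Interferometry, squeezed light & $1/V_+$\\
Resonant interferometry \cite{Lye} & $4\eta\mathcal F$\\[3pt]
Spin-assisted, coherent light &
$\dfrac{16\eta+d}{16+4(1-\eta)d}$\\[9pt]
Spin-assisted, squeezed light &
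$\dfrac{16+V_+d}{16V_++4VV_d\,d}$\\[6pt]
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:comp} collects the results. With ideal detectors, the
spins supply the gain of a cavity of finesse about $d/64$. A cavity of
higher finesse is still more sensitive.

The spins also improve on squeezed-light interferometry \cite{Caves}. By
Eq.~(\ref{eq:var}), they reduce the noise whenever $V\ne V_d$. For large
$d$ the gain tends to $(1/V+1/V_d)/4$. This is at least $1/(4V)$ however
poor the detector, whereas squeezing alone cannot exceed $1/V_d$. We have
proved optimality only for $V=1$.

Table~\ref{tab:num} evaluates Eqs.~(\ref{eq:Gdet}) and (\ref{eq:half})
for a simple, unoptimized division of the scattering between the pulses.
The gain is modest at $d=300$, the typical value quoted in
Ref.~\cite{Lye}, and rises quickly beyond it.

\begin{table}[t]
\caption{\label{tab:num}Gain for spin-$1/2$ atoms and coherent light at
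$p=0.1$, with $c^2=r^2=0.05$ and $v=0.1$.}
\begin{ruledtabular}
\begin{tabular}{rcccc}
 & \multicolumn{2}{c}{$\eta=1$} & \multicolumn{2}{c}{$\eta=0.98$}\\
$d$ & $\G$ & $\Gm$ & $\G$ & $\Gm$\\ \hline
300 & 1.8 & 19.8 & 1.5 & 7.9\\
1000 & 11.4 & 63.5 & 4.1 & 10.6\\
3000 & 55.8 & 188.5 & 5.7 & 11.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Limitations of a real detector}

Detection must be efficient. As $d\to\infty$, Eq.~(\ref{eq:main})
saturates at $1/[4(1-\eta)]$. Section~\ref{sec:bound} shows that no
choice of levels or pulses avoids this.

The gain is also traded against bandwidth. Since $p=\Gamma/2B$, the
choice leading to Eq.~(\ref{eq:small}) beats interferometry only for
$dp\gtrsim16$, or $B\lesssim\Gamma d/32$. For
$\Gamma=1\,\mathrm{s}^{-1}$ and $B=100$~Hz this requires
$d\gtrsim3200$. We have not determined the best gain when $p$ is
restricted to $p\lesssim d^{-1/2}$.

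The pulses of one cycle must be over before the atoms change order or
leave the beam. If scattered atoms are lost afterwards, the remaining
number acquires a variance of about $Np$, whatever the detector. An
advantage persists when this is included. The measurement variance is
$\delta N^2=N/(dp\,\G)$, so ideal interferometry leaves a total variance
of at best order $Nd^{-1/2}$. Equation~(\ref{eq:small}) with
$p=d^{-3/4}$ gives order $Nd^{-3/4}$.

Finally, the model is idealized. Light scattered sideways by one atom can
shift the spins of others. We estimate, but have not proved, that this is
negligible when $p\,d_\perp\ll1$, where $d_\perp$ is the resonant optical
depth averaged over directions. A long, thin cloud is therefore needed.
Real alkali atoms also have scalar and Raman scattering, which our level
scheme omits and which would lower the gain.

\section{Conclusion}

The shot noise limit for single-pass detection with classical light is
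the thin-cloud case of a more general limit, Eq.~(\ref{eq:main}). A thick
cloud can store the noise of the light that probes it, and this noise can
be subtracted without a cavity or a squeezed source. With ideal detectors
the smallest measurable change in column density falls by a factor of up
to $\sqrt{1+d/16}$ at the same scattering rate. Four pulses and one
feedback rotation approach this limit, and no level scheme or control
sequence in the single-pass model exceeds it.

The main open problems are the optimum at very small scattering per cycle
and the effect of multiple scattering in three dimensions. Elongated
condensates and atoms held along optical fibers are the natural systems
in which to test the scheme.

\end{document}
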